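\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\To}{\rightrightarrows}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\menge}[2]{\big\{#1~\big|~#2\big\}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\reli}{ri}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\bdry}{bdry}
\DeclareMathOperator{\barc}{bar}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

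\begin{document}

\title{Domains and Ranges of Maximally Monotone Operators,\\
Subdifferentials, and Firmly Nonexpansive Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We characterize the pairs of sets that are the domain and the range of a
maximally monotone operator on a Euclidean space. The same is done in every
reflexive Banach space for sets whose convex hulls have interior points. In
both cases, each admissible pair is realized by a subdifferential. In contrast,
every infinite-dimensional Hilbert space carries a firmly nonexpansive mapping
whose range is nearly convex but is not the range of any subdifferential, nor
even a countable union of such ranges. We also prove that, in Hilbert space,
every $F_\sigma$ set between a domain and its convex hull is again a domain.
These results answer questions of Moffat, Moursi and Wang.
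\end{abstract}

\section{Overview}

In this paper,
\begin{equation}
\text{$X$ is a real reflexive Banach space with dual $X^*$ and pairing
$\scal{\cdot}{\cdot}$,}
\end{equation}
and $\Gamma(X)$ is the set of proper lower semicontinuous convex functions on
$X$. Hilbert spaces are identified with their duals.

The domain and the range of a maximally monotone operator on a Euclidean space
are nearly convex, by a theorem of Minty \cite{Minty61}. On this basis,
Bauschke, Moffat and Wang \cite{BMW} computed ranges of sums and averages up to
their relative boundaries. This leaves open which sets actually occur. Moffat,
Moursi and Wang \cite{MMW} constructed a number of examples, starting from
Rockafellar's nonconvex subdifferential domain \cite[page~218]{Rock70}. They
asked whether all convex, or nearly convex, subsets of $\RR^n$ occur, and what
distinguishes ranges of subdifferentials from ranges of general maximally
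monotone operators.

We address these questions in finite and in infinite dimensions. Necessary
conditions are collected in Section~\ref{sec:near}. In Section~\ref{sec:mon} we
show that they suffice to prescribe the domain and the range
\emph{simultaneously} (Theorem~\ref{t:pairs} and Corollary~\ref{c:pairs}).
Section~\ref{sec:squeeze} treats domains without interior points
(Theorem~\ref{t:squeeze}). In Section~\ref{sec:firm} we prove that the two
classes of ranges coincide on a Hilbert space if and only if it is
finite-dimensional (Theorem~\ref{t:main} and Corollary~\ref{c:dim}).

Unexplained notation follows \cite{BC}. We write $\BB(x;r)$ for a closed ball,
$\BB_r=\BB(0;r)$, and $d(x,S)$ for the distance to a set, with
$d(x,\varnothing)=+\infty$. A function given on a subset is extended by
$+\infty$.

\section{Near Convexity and Necessary Conditions}
\label{sec:near}

Let $S\subseteq X$. Its interior relative to its closed affine hull is denoted
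by $\reli S$, and its \emph{barrier cone} is
\begin{equation}
\barc S=\menge{n\in X^*}{\sup\scal{S}{n}<+\infty}.
\end{equation}
An $F_\sigma$ set is a countable union of norm closed sets. As in \cite{BMW},
$S$ is \emph{nearly convex} if $C\subseteq S\subseteq\overline C$ for some
convex set $C$, and $S\approx S'$ means that $\overline S=\overline{S'}$ and
$\reli S=\reli S'$. In finite dimensions, $S$ is nearly convex if and only if
$S\approx\conv S$; see \cite[Lemma~2.9]{BMW}.

\begin{fact}[Rockafellar]\label{f:rock}
{\rm (See \cite[Theorem~1]{Rock69}.)}
Let $A\colon X\To X^*$ be maximally monotone, and suppose that
$\inte\conv\dom A\neq\varnothing$. Then $\inte\dom A$ is convex and dense in
$\dom A$; equivalently, $\dom A\approx\conv\dom A$.
\end{fact}

Since $X$ is reflexive, $A^{-1}$ is maximally monotone as well. Thus statements
about domains also apply to ranges. Likewise, $\ran\partial f=\dom\partial f^*$
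for $f\in\Gamma(X)$.

\begin{fact}\label{f:hilbert}
{\rm (See \cite[Chapters~21--23 and 25]{BC}.)}
Let $X$ be a Hilbert space. Then the following hold.
\begin{enumerate}
\item\label{f:minty}
The firmly nonexpansive mappings $T\colon X\to X$ are exactly the resolvents
$J_A=(\Id+A)^{-1}$ of maximally monotone operators $A$, and
$\gr A=\menge{(Tw,w-Tw)}{w\in X}$.
\item\label{f:sum}
If $A$ and $B$ are maximally monotone and $\dom A\cap\inte\dom B\neq\varnothing$,
then $A+B$ is maximally monotone. A maximally monotone operator with bounded
domain is surjective.
\item\label{f:cyc}
A maximally monotone operator is a subdifferential if and only if it is
cyclically monotone.
\item\label{f:ext}
Let $K$ be bounded, closed and convex. Every nonempty monotone subset $G$ of
$X\times K$ is contained in the graph of a maximally monotone operator $B$ with
$\dom B=X$ and $\ran B\subseteq K$. If $G$ is cyclically monotone, then $B$ can
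be taken to be a subdifferential.
\end{enumerate}
\end{fact}

The first part of \ref{f:ext} goes back to Debrunner and Flor \cite{DF}. For the
second part one uses Rockafellar's antiderivative of $G$, which is a supremum of
affine functions with slopes in $K$. The mappings $J_{\partial f}$, where
$f\in\Gamma(X)$, are the \emph{proximal mappings}.

\begin{lemma}\label{l:nec}
Let $A\colon X\To X^*$ be maximally monotone. Then the following hold.
\begin{enumerate}
\item\label{l:neci}
Each set $A^{-1}(\BB_m)$ is closed, and $\dom A$ and $\ran A$ are $F_\sigma$
sets.
\item\label{l:necii}
$\scal{n'}{n}\le0$ for all $n\in\barc\dom A$ and $n'\in\barc\ran A$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:neci}: Let $x_k\to x$ and $u_k\in Ax_k\cap\BB_m$. If $u$ is a weak
cluster point of $(u_k)$, then $(x,u)$ is monotonically related to $\gr A$.
Hence $u\in Ax\cap\BB_m$. For the range, consider $A^{-1}$.

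\ref{l:necii}: Fix $(x_0,u_0)\in\gr A$ and set $(x_t,u_t)=(x_0+tn',u_0+tn)$.
There is $c\in\RR$ such that, for all $t\ge0$ and $(x,u)\in\gr A$,
\[
\scal{x_t-x}{u_t-u}\ge t\scal{n'}{u_0-u}+t\scal{x_0-x}{n}+t^2\scal{n'}{n}
\ge t^2\scal{n'}{n}-ct.
\]
Suppose that $\scal{n'}{n}>0$. Then the right side is strictly positive for
large $t$, so $(x_t,u_t)\in\gr A$ by maximality. The choice $(x,u)=(x_t,u_t)$
now gives a contradiction.
\end{proof}

\section{Maximally Monotone Operators}
\label{sec:mon}

We shall construct a convex function from steep tangents at the boundary of the
prescribed domain, together with their dual counterparts at the boundary of the
prescribed range. The first step is to describe an arbitrary closed set by means
of convex functions. Locally uniformly convex norms were used in a related way
by Cepedello Boiso \cite{Cep}.

\begin{fact}[Troyanski]\label{f:troy}
{\rm (See \cite{Troy}.)}
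There is an equivalent norm $|\cdot|$ on $X$ such that $|x_k|\to|z|$ and
$|x_k+z|\to2|z|$ imply $x_k\to z$.
\end{fact}

\begin{lemma}\label{l:bump}
Let $r>0$. Then there is a convex $r$-Lipschitz function $q$ on $X$, with
$1\le q\le1+r\|\cdot\|$, that has the following property. Every closed set
$K\subseteq X$ is the zero set of a function $\rho\colon X\to[0,1]$ such that
$q+\rho$ is convex and $r$-Lipschitz.
\end{lemma}
\begin{proof}
Scale the norm of Fact~\ref{f:troy} so that $|\cdot|\le r\|\cdot\|$, and set
$q=\theta(|\cdot|)$, where $\theta(t)=\sqrt{1+t^2}$. For $z\notin K$, let
$\ell_z$ be a continuous affine minorant of $q$ with $\ell_z(z)=q(z)$.

We claim that $\inf_K(q-\ell_z)>0$. Otherwise, by convexity, there are points
$x_k$ with $\|x_k-z\|=d(z,K)>0$ and $(q-\ell_z)(x_k)\to0$. Then
\[
\tfrac12\theta(|x_k|)+\tfrac12\theta(|z|)-\theta\big(\tfrac12|x_k+z|\big)
\le\tfrac12(q-\ell_z)(x_k)\to0.
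\]
Since $\theta$ is strictly convex and strictly increasing on $\RR_+$, we get
$|x_k|\to|z|$ and $|x_k+z|\to2|z|$. Thus $x_k\to z$, which is absurd.

Now set $\eta_z=\min\{1,\inf_K(q-\ell_z)\}$ and
$\rho=\max\{q,\sup_{z\notin K}(\ell_z+\eta_z)\}-q$.
\end{proof}

In the next two lemmas, $C\subseteq X$ and $E\subseteq X^*$ are closed convex
neighbourhoods of the origin. For integers $k\ge1$, we set
\begin{equation}
C_k=C\cap\BB_k,\qquad E_k=E\cap\BB_k,\qquad \omega_k=1/(1+e^{k^2}).
\end{equation}
The polar $C^\circ=\menge{n\in X^*}{\sup\scal{C}{n}\le1}$ is weakly compact, and
the gauge of $C$ is $\gamma_C=\max_{n\in C^\circ}\scal{\cdot}{n}$. We define
$E^\circ\subseteq X$ and $\gamma_E$ in the same way.

\begin{lemma}\label{l:base}
There exist convex functions $\varphi\colon C\to\RR_+$ and
$\psi\colon E\to\RR_+$ such that, for all $k\ge1$ and $(x,y)\in C_k\times E_k$,
\[
\varphi(x)+\psi(y)\ge\scal{x}{y},\qquad
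\max\{\varphi(x),\psi(y)\}\le k^2,
\]
and the sets $\partial\varphi(x)\cap E_k$ and $\partial\psi(y)\cap C_k$ are
nonempty.
\end{lemma}
\begin{proof}
Starting from $\varphi_0=0$, define convex Lipschitz functions on $X^*$ and $X$
by
\[
\psi_k(y)=\max_{x\in C_k}\big(\scal{x}{y}-\varphi_{k-1}(x)\big),\qquad
\varphi_k(x)=\max_{y\in E_k}\big(\scal{x}{y}-\psi_k(y)\big).
\]
The maxima exist by weak compactness. The definitions give
$\varphi_k\le\varphi_{k-1}$ on $C_k$ and $\psi_{k+1}\le\psi_k$ on $E_k$.
Inserting these inequalities into the definitions, we obtain
$\psi_{k+1}\ge\psi_k$ and $\varphi_{k+1}\ge\varphi_k$ everywhere. Moreover,
$\psi_1\ge0$ and $\varphi_1\ge-\psi_1(0)=0$.

Let $\varphi=\sup_k\varphi_k$ on $C$ and $\psi=\sup_k\psi_k$ on $E$. Then
$\varphi=\varphi_k$ on $C_k$ and $\psi=\psi_k$ on $E_k$, which yields the stated
inequalities. The maximizers in the two definitions are the required
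subgradients.
\end{proof}

\begin{definition}
Let $U\colon C\to\RR$. A quadruple $(x,a,n,\mu)$ in
$C_k\times E_k\times C^\circ\times\RR_+$ is a \emph{$k$-tangent} of $U$ if
\begin{equation}\label{e:tangent}
\begin{gathered}
a+\mu n\in\partial U(x),\qquad \scal{x}{n}=\gamma_C(x),\\
\mu\big(1-\gamma_C(x)\big)\le1,\qquad \gamma_E(a)\le1-\omega_k/2.
\end{gathered}
\end{equation}
For functions on $E$, the roles of $C$ and $E$ are interchanged.
\end{definition}

\begin{lemma}\label{l:steep}
Let $D$ be an $F_\sigma$ set with $\inte C\subseteq D\subseteq C$, and let
$\varphi$ be as in Lemma~\ref{l:base}. Then there is $U\colon C\to\RR$ such that
the following hold for every $k\ge1$.
\begin{enumerate}
\item\label{l:steepi}
$\varphi\le U\le4k^2$ on $C_k$.
\item\label{l:steepii}
For every $z\in\BB_k\cap\bdry C$, there are $k$-tangents $(x,a,n,\mu)$ of $U$
with arbitrarily large $\mu$ such that $x=z$ if $z\in D$, and
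$x\in\left]0,z\right[$ if $z\notin D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $r\in\left]0,1\right]$ with $\BB_{2r}\subseteq E$, and write $D$ as the
union of an increasing sequence of closed sets $(K_j)_{j\ge1}$.
Lemma~\ref{l:bump} provides $q$ and functions $\rho_j$ with zero sets $K_j$.
Define $g\colon C\to\RR$ by
\begin{equation}\label{e:g}
g=\sum_{j\ge1}\max\big\{2^{-j}q,\;\gamma_C-1+2^{-j}(q+\rho_j)\big\}.
\end{equation}
Each summand is convex, and $q\le g\le q+1$. For $x\in C$, let $N(x)$ be the
number of indices $j$ with $2^{-j}\rho_j(x)>1-\gamma_C(x)$. Then $N(x)<+\infty$
for $x\in D$, and in that case $N(x)(1-\gamma_C(x))\le\sum_j2^{-j}=1$.

Let $x\in D$, and take $n\in C^\circ$ with $\scal{x}{n}=\gamma_C(x)$. Adding up
subgradients of active branches in \eqref{e:g}, we find $b\in\BB_r$ such that
\begin{equation}\label{e:subg}
b+Mn\in\partial g(x),\qquad M\big(1-\gamma_C(x)\big)\le1
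\end{equation}
holds with $M=N(x)$. If $x\in D\cap\bdry C$, then $n$ is normal to $C$ at $x$,
so \eqref{e:subg} holds for every $M\ge N(x)$. If $z\in(\bdry C)\smallsetminus D$,
then $\rho_j(z)>0$ for all $j$, so $N(tz)\to+\infty$ as $t\uparrow1$ by
continuity. In either case, \eqref{e:subg} is available with arbitrarily large
$M$ at points $x$ of the kind required in \ref{l:steepii}.

Now set $U=\log(e^\varphi+e^g)$. On $C_k$ we have
$\varphi\le U\le\max\{k^2,k+2\}+\log2\le4k^2$. Let $x\in C_k$ satisfy
\eqref{e:subg}, take $y\in\partial\varphi(x)\cap E_k$, and set
\[
w=\frac{e^{g(x)}}{e^{\varphi(x)}+e^{g(x)}}\in[\omega_k,1],\qquad
a=(1-w)y+wb,\qquad\mu=wM.
\]
Convexity of $(s,t)\mapsto\log(e^s+e^t)$ gives
\[
U-U(x)\ge(1-w)\big(\varphi-\varphi(x)\big)+w\big(g-g(x)\big)\quad\text{on }C.
\]
Hence $a+\mu n\in\partial U(x)$. Furthermore, $\|a\|\le k$ and
$\gamma_E(a)\le1-w/2$. Thus $(x,a,n,\mu)$ is a $k$-tangent with
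$\mu\ge\omega_kM$.
\end{proof}

We can now prove our first main result, an exact converse of Fact~\ref{f:rock}
and Lemma~\ref{l:nec}.

\begin{theorem}[prescribed domain and range]\label{t:pairs}
Let $D\subseteq X$ and $R\subseteq X^*$ be sets whose convex hulls have nonempty
interior. Then the following are equivalent.
\begin{enumerate}
\item\label{t:pi}
There is a maximally monotone operator $A$ with $\dom A=D$ and $\ran A=R$.
\item\label{t:pii}
There is $f\in\Gamma(X)$ with $\dom\partial f=D$ and $\ran\partial f=R$.
\item\label{t:piii}
$D$ and $R$ are $F_\sigma$ sets, $D\approx\conv D$, $R\approx\conv R$, and
\begin{equation}\label{e:obtuse}
(\forall n\in\barc D)(\forall n'\in\barc R)\quad\scal{n'}{n}\le0.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
``\ref{t:pii}$\Rightarrow$\ref{t:pi}'': Subdifferentials are maximally monotone
\cite{Rock70b}.

``\ref{t:pi}$\Rightarrow$\ref{t:piii}'': Fact~\ref{f:rock} and
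Lemma~\ref{l:nec}.

``\ref{t:piii}$\Rightarrow$\ref{t:pii}'': Replacing $f$ by
$f(\cdot-x_0)+\scal{\cdot}{y_0}$ translates the domain and the range
independently. So we may assume that $0\in\inte D$ and $0\in\inte R$. The sets
$C=\overline D$ and $E=\overline R$ are convex, with $\inte C\subseteq D$ and
$\inte E\subseteq R$. Take $\varphi$ and $\psi$ from Lemma~\ref{l:base}.
Lemma~\ref{l:steep} yields $U\ge\varphi$ on $C$ and, when applied in $X^*$ to
$R$, a function $V\ge\psi$ on $E$. Call a $k$-tangent \emph{steep} if
$\mu\ge26k^2/\omega_k$.

Let $(x,a,n,\mu)$ be a steep $k$-tangent of $U$, and let $(y,a',n',\mu')$ be a
steep $l$-tangent of $V$. Set $u=a+\mu n$, $v=a'+\mu'n'$ and $j=\max\{k,l\}$.
Since $\scal{n'}{n}\le0$ by \eqref{e:obtuse}, we obtain from \eqref{e:tangent}
that
\begin{gather*}
\scal{v}{u}\le kl+\mu(1-\omega_l/2)+\mu'(1-\omega_k/2),\\
\scal{x}{u}\ge\mu-1-k^2,\qquad\scal{v}{y}\ge\mu'-1-l^2.
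\end{gather*}
Together with $U(x)\le4k^2$ and $V(y)\le4l^2$, this gives
\begin{equation}\label{e:key}
U(x)+\scal{v-x}{u}-\big(\scal{v}{y}-V(y)\big)
\le13j^2-\tfrac12\omega_j\max\{\mu,\mu'\}\le0.
\end{equation}

Define
\begin{equation}\label{e:f}
f(z)=\max\Big\{\sup\big(U(x)+\scal{z-x}{a+\mu n}\big),\;
\sup_{y\in E}\big(\scal{z}{y}-V(y)\big)\Big\},
\end{equation}
where the first supremum runs over all steep tangents of $U$, for all $k$. Since
$U(z)+V(y)\ge\scal{z}{y}$ on $C\times E$, we have $f\le U$ on $C$. Hence
$f\in\Gamma(X)$, and
\begin{equation}\label{e:in1}
a+\mu n\in\partial f(x)\quad\text{for every steep tangent $(x,a,n,\mu)$ of $U$.}
\end{equation}
Next, let $y$ and $v$ be as in \eqref{e:key}. Because $v\in\partial V(y)$, the
second supremum in \eqref{e:f} at $z=v$ equals $\scal{v}{y}-V(y)$. By
\eqref{e:key}, the first supremum is not larger. Therefore
\begin{equation}\label{e:in2}
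y\in\partial f(a'+\mu'n')\quad
\text{for every steep tangent $(y,a',n',\mu')$ of $V$.}
\end{equation}

Since $f\le U$ on $C$ and $f^*\le V$ on $E$, the functions $f$ and $f^*$ are
continuous, and hence subdifferentiable, on $\inte C$ and $\inte E$
respectively. In view of \eqref{e:in1}, \eqref{e:in2} and
Lemma~\ref{l:steep}\ref{l:steepii}, it follows that $D\subseteq\dom\partial f$
and $R\subseteq\ran\partial f$.

Finally, suppose that $z\notin D$ and $z^*\in\partial f(z)$, and fix an integer
$k\ge\|z\|$. Then $\gamma_C(z)\ge1$. Lemma~\ref{l:steep}\ref{l:steepii}, applied
to $z/\gamma_C(z)$, provides steep $k$-tangents $(tz,a,n,\mu)$ with $0<t<1$ and
arbitrarily large $\mu$. For these, $\scal{z}{n}=\gamma_C(z)\ge1$. By
\eqref{e:in1} and monotonicity,
\[
\scal{z}{z^*}\ge\scal{z}{a+\mu n}\ge\mu-k^2,
\]
which is impossible. Hence $\dom\partial f=D$. The same argument with
\eqref{e:in2} shows that $\ran\partial f=R$.
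\end{proof}

In Hilbert space, relative interior points are enough. In particular, the next
result covers \emph{all} pairs of nonempty subsets of a Euclidean space.

\begin{corollary}\label{c:pairs}
Let $X$ be a Hilbert space, and let $D,R\subseteq X$ satisfy
$\reli\conv D\ne\varnothing$ and $\reli\conv R\neq\varnothing$. Then the
following are equivalent.
\begin{enumerate}
\item\label{c:pi}
$(D,R)=(\dom A,\ran A)$ for a maximally monotone operator $A$.
\item\label{c:pii}
$(D,R)=(\ran T,\ran(\Id-T))$ for a firmly nonexpansive mapping $T$.
\item\label{c:piii}
$(D,R)=(\dom\partial f,\ran\partial f)$ for some $f\in\Gamma(X)$.
\item\label{c:piv}
Condition \ref{t:piii} of Theorem~\ref{t:pairs} holds, and
\begin{equation}\label{e:inv}
D+(R-R)^\perp=D,\qquad R+(D-D)^\perp=R.
\end{equation}
\end{enumerate}
\end{corollary}
\begin{proof}
Fact~\ref{f:hilbert} gives
\ref{c:piii}$\Rightarrow$\ref{c:pi}$\Leftrightarrow$\ref{c:pii}. For the
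remaining implications, assume \ref{c:pi} or \ref{c:piv}, and translate so that
$0\in D\cap R$. In both cases \eqref{e:obtuse} holds. Hence the subspaces
$Y=D^\perp\subseteq\barc D$ and $Z=R^\perp\subseteq\barc R$ are orthogonal.
Under \ref{c:pi}, the set $\gr A+(Z\times Y)$ is therefore monotone, so it
equals $\gr A$. Thus \eqref{e:inv} also holds in both cases.

Let $W=(Y+Z)^\perp$, $D_0=D\cap W$ and $R_0=R\cap W$. Then $D=D_0+Z$ and
$R=R_0+Y$, and the closed affine hulls of $D$ and $R$ are $W+Z$ and $W+Y$.
Consequently, $\conv D_0$ and $\conv R_0$ have interior points in $W$.

``\ref{c:pi}$\Rightarrow$\ref{c:piv}'': The set $\gr A\cap(W\times W)$ is
maximally monotone in $W\times W$, with domain $D_0$ and range $R_0$. Apply
Fact~\ref{f:rock} to it, and Lemma~\ref{l:nec} to $A$.

``\ref{c:piv}$\Rightarrow$\ref{c:piii}'': Theorem~\ref{t:pairs} yields
$f_0\in\Gamma(W)$ for the pair $(D_0,R_0)$. Define $f$ on $W+Z$ by
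$f(w+z)=f_0(w)$. Then $\partial f(w+z)=\partial f_0(w)+Y$.
\end{proof}

\begin{remark}\label{r:euclid}
Take $X=\RR^n$ and $R=X$. We find that the domains, and hence the ranges, of
maximally monotone operators and of subdifferentials are exactly the nonempty
nearly convex $F_\sigma$ sets. Thus not every convex set occurs when $n\geq2$:
add to the open unit ball a subset of the sphere that is not an $F_\sigma$ set.
\end{remark}

\begin{remark}
Neither coupling condition can be omitted. The pair $D=R=\RR_+$ in $\RR$
violates only \eqref{e:obtuse}. In $\RR^2$, let $D$ be the open upper halfplane
together with the origin, and let $R=\{0\}\times\RR_-$. This pair violates only
\eqref{e:inv}.
\end{remark}

\section{A Squeeze Theorem for Domains}
\label{sec:squeeze}

From now on, $X$ is a Hilbert space. Domains without relative interior points
are known to be virtually convex \cite{Rock70v}, which is a necessary condition.
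In this section we obtain sufficient conditions.

Fix a maximally monotone operator $A$ on $X$, and set $Z_m=A^{-1}(\BB_m)$. We
call a set $K$ \emph{approximable} if $d(\cdot,Z_m)\to0$ uniformly on $K$ as
$m\to+\infty$. Subsets, closures and finite unions of approximable sets are
approximable.

\begin{lemma}\label{l:approx}
The following sets are approximable.
\begin{enumerate}
\item\label{l:ai} Compact subsets of $\overline{\dom A}$.
\item\label{l:aii} The sets $\conv(Z_j\cap\BB_j)$.
\item\label{l:aiii} Bounded subsets of the lower level sets of $g$, if
$A=\partial g$ with $g\in\Gamma(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:ai}: This is Dini's theorem.
\ref{l:aii}\&\ref{l:aiii}: For such a set $K$, there is $c>0$ with
\[
(\forall x\in K)(\forall(z,v)\in\gr A)\quad\scal{x-z}{v}\le c(1+\|z\|).
\]
In case \ref{l:aii} this follows from monotonicity. In case \ref{l:aiii} it
follows from the subgradient inequality and a continuous affine minorant of $g$.
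Taking $z=J_{\lambda A}x$ and $v=(x-z)/\lambda$, we get
$\|x-z\|^2\le\lambda c(1+\|x\|+\|x-z\|)$. So, given $\delta>0$, there is
$\lambda>0$ such that $\|x-z\|\le\delta$ and $z\in Z_{\delta/\lambda}$ for all
$x\in K$.
\end{proof}

\begin{lemma}\label{l:shell}
Let $D$ be the union of an increasing sequence $(K_k)_{k\geq 1}$ of closed sets.
Then there are sets $P_k\subseteq K_k$ and numbers
$\eta_k\in\left]0,4^{-k}\right]$ such that the following hold.
\begin{enumerate}
\item If $x\in D$, then $x\in P_k$ for all large $k$.
\item If $x\notin D$, then $d(x,P_k)>\eta_k$ for infinitely many $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(j_k,l_k)_{k\ge1}$ enumerate the pairs of strictly positive integers. Set
$\delta_j=\min\{1,d(\cdot,K_j)\}$, $\eta_k=\min\{4^{-k},2^{-l_k-2}\}$, and
\[
P_k=\menge{x\in K_k}{\delta_{j_k}(x)\notin\left]2^{-l_k-1},2^{2-l_k}\right[\,}.
\]
If $x\in D$, then $\delta_j(x)=0$ for large $j$, and each of the remaining
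values $\delta_j(x)$ lies in at most three of the intervals. If $x\notin D$,
then for every $j$ there is $l\geq1$ with $2^{-l}\le\delta_j(x)\le2^{1-l}$. The
corresponding index $k$ satisfies $d(x,P_k)\ge2^{-l-1}>\eta_k$.
\end{proof}

The next lemma produces an operator that is small on a given set, which need not
be convex, and large away from it.

\begin{lemma}\label{l:switch}
Let $P$ be bounded and approximable, let $M\ge1$, $0<\varepsilon\le1$ and
$\eta>0$, and let $Z_{m_0}\ne\varnothing$. Then there exist $m\ge m_0+1$ and a
maximally monotone operator $B$ with full domain, which is a subdifferential if
$A$ is one, such that the following hold.
\begin{enumerate}
\item\label{l:si}
$\ran B\subseteq\BB_{M+1}$, and $d(\cdot,Z_m)\le\eta$ on $P$.
\item\label{l:sii}
$Bx\cap\BB_\varepsilon\neq\varnothing$ for every $x\in P\cup Z_{m_0}$.
\item\label{l:siii}
If $d(x,P)>\eta$ and $x\notin Z_m$, then there is $z\in Z_m$ such that
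$\scal{x-z}{b}\ge(M-1)\|x-z\|$ for all $b\in Bx$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s>m_0$, the operator $A^{-1}+N_{\BB_s}$ is surjective by
Fact~\ref{f:hilbert}\ref{f:sum}. Hence every $x\in X$ has an
\emph{$s$-decomposition}
\[
x=z+tv,\qquad(z,v)\in\gr A,\quad\|v\|\le s,\quad t\ge0,\quad t(s-\|v\|)=0.
\]
If $t>0$ and $(z',v')\in\gr A$ with $\|v'\|\le s/2$, then
\[
\tfrac s2\|x-z\|\le\scal{x-z}{v-v'}\le\scal{x-z'}{v-v'}\le\tfrac{3s}2\|x-z'\|.
\]
Thus every $s$-decomposition satisfies $\|x-z\|\le3d(x,Z_{s/2})$.

Take $\rho>0$ with $P+\BB_\eta\subseteq\BB_\rho$, let $\Pi$ be the projector
onto $\BB_\rho$, and set $\kappa=\varepsilon/(2\rho)$. Fix $s>m_0$ so large that
\begin{equation}\label{e:close}
M\|x-z\|\le\kappa\eta^2/2\quad
\text{for every $s$-decomposition of every $x\in P$.}
\end{equation}
Then fix $m\ge s+1$ so large that $d(\cdot,Z_m)\le\eta$ on $P$ and that
$\theta=M/m$ satisfies $\theta s\le\varepsilon/2$. Let $G$ consist of the pairs
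$(x,\theta v+\kappa\Pi x)$ that arise from
\begin{itemize}
\item[(a)] $s$-decompositions with $x\in P$ or $t=0$;
\item[(b)] $m$-decompositions with $d(x,P)>\eta$.
\end{itemize}

Consider a finite cycle of such decompositions $x_i=z_i+t_iv_i$. We have
\begin{align}
\sum_i\scal{x_{i+1}-x_i}{v_i}
&=\sum_i\scal{z_{i+1}-z_i}{v_i}+\sum_i\scal{x_i-z_i}{v_{i-1}-v_i},\label{e:c1}\\
\sum_i\scal{x_{i+1}-x_i}{\Pi x_i}
&\le-\tfrac12\sum_i\|\Pi x_i-\Pi x_{i-1}\|^2,\label{e:c2}
\end{align}
where \eqref{e:c2} follows from
$\scal{x_i-\Pi x_i}{\Pi x_{i-1}-\Pi x_i}\le0$. A term of the last sum in
\eqref{e:c1} can be strictly positive only if $t_i>0$ and
$\|v_{i-1}\|>\|v_i\|$. In that case the $i$th decomposition is of type (a) with
$x_i\in P$, and the preceding one is of type (b). The term is then at most
$m\|x_i-z_i\|$, while $\|\Pi x_i-\Pi x_{i-1}\|\ge\eta$. By \eqref{e:close},
\[
\sum_i\scal{x_{i+1}-x_i}{\theta v_i+\kappa\Pi x_i}
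\le\theta\sum_i\scal{z_{i+1}-z_i}{v_i}.
\]
Hence $G$ is monotone, and it is cyclically monotone if $A$ is. Since
$G\subseteq X\times\BB_{M+1}$, Fact~\ref{f:hilbert}\ref{f:ext} provides an
extension $B$ satisfying \ref{l:si}. The pairs of type (a) give \ref{l:sii}.

For \ref{l:siii}, take an $m$-decomposition $x=z+tv$. Then $t>0$ and $\|v\|=m$.
For $t'<t$ close to $t$, the decomposition $x'=z+t'v$ is of type (b). So every
$b\in Bx$ satisfies $\scal{x-x'}{b-\theta v-\kappa\Pi x'}\ge0$, whence
$\scal{v/m}{b}\ge M-1$.
\end{proof}

\begin{theorem}[squeeze theorem]\label{t:squeeze}
Let $S$ be a possibly empty $\sigma$-compact subset of $\overline{\dom A}$, and
let $D$ be an $F_\sigma$ subset of $X$. Then the following hold.
\begin{enumerate}
\item
If $\dom A\subseteq D\subseteq S\cup\conv\dom A$, then $D$ is the domain of a
maximally monotone operator.
\item
If $A=\partial g$ with $g\in\Gamma(X)$, and
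$\dom\partial g\subseteq D\subseteq S\cup\dom g$, then $D=\dom\partial f$ for
some $f\in\Gamma(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases, Lemma~\ref{l:approx} shows that $D$ is the union of an increasing
sequence of bounded closed approximable sets. Take $P_k$ and $\eta_k$ from
Lemma~\ref{l:shell}, and fix $m_0$ and $z_0\in Z_{m_0}$. Recursively, obtain
$m_k$ and $B_k$ from Lemma~\ref{l:switch} with the data
\[
(P,M,\varepsilon,\eta,m_0)=(P_k,3^k,2^{-k},\eta_k,m_{k-1}).
\]
The operator $A_n=B_1+\dots+B_n$ is maximally monotone. Let $T_n$ be its
resolvent. We shall show that $(T_n)$ converges pointwise to a mapping with
range $D$.

Fix $w\in X$, set $x_n=T_nw$, and write $w-x_n=\sum_{l\le n}b_{n,l}$ with
$b_{n,l}\in B_lx_n$. Since $A_nz_0$ meets $\BB_1$, there is $c$ such that
$\|w-x_n\|\le c$ for all $n$. For $k\le n$, set
$t_{n,k}=\sum_{k<l\le n}b_{n,l}$. Lemma~\ref{l:switch}\ref{l:si}\&\ref{l:sii}
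and monotonicity yield
\begin{equation}\label{e:tail}
\|t_{n,k}\|\le c+3^{k+1},\qquad
(\forall z\in Z_{m_k})\quad\scal{x_n-z}{t_{n,k}}\ge-2^{-k}\|x_n-z\|.
\end{equation}
Suppose that $x_n\notin Z_{m_k}$ and $d(x_n,P_k)>\eta_k$. Pairing $w-x_n$ with
$x_n-z$, where $z$ comes from Lemma~\ref{l:switch}\ref{l:siii}, we obtain
\[
c\ge3^k-1-\sum_{l<k}(3^l+1)-2^{-k}.
\]
This fails for large $k$. Hence there is $k_0$ such that
\begin{equation}\label{e:alt}
(\forall n\ge k\ge k_0)\qquad x_n\in Z_{m_k}\quad\text{or}\quad
d(x_n,P_k)\le\eta_k.
\end{equation}

Let $n>k\ge k_0$. By \eqref{e:alt} and Lemma~\ref{l:switch}\ref{l:si}, there is
$z\in Z_{m_k}$ with $\|x_k-z\|\le3\eta_k$. Since $w-x_n-t_{n,k}\in A_kx_n$ and
$w-x_k\in A_kx_k$, monotonicity and \eqref{e:tail} give
\[
\|x_n-x_k\|^2\le-\scal{x_n-x_k}{t_{n,k}}
\le2^{-k}(2c+3\eta_k)+3\eta_k(c+3^{k+1}).
\]
The right side tends to $0$, so $Tw=\lim T_nw$ exists. The mapping $T$ is firmly
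nonexpansive. Thus $T=J_B$ for a maximally monotone operator $B$, and
$\dom B=\ran T$. Each point of $\gr B$ is a limit of points of $\gr A_n$.
Therefore, if $A$ is a subdifferential, then $B$ is cyclically monotone and
hence a subdifferential.

Letting $n\to+\infty$ in \eqref{e:alt}, we see that for all large $k$ either
$Tw\in Z_{m_k}\subseteq D$ or $d(Tw,P_k)\le\eta_k$. By Lemma~\ref{l:shell},
$Tw\in D$. Conversely, let $x\in D$. Then $x\in P_k$ for all large $k$, so we
can choose $b_k\in B_kx$ with $\sum_k\|b_k\|<+\infty$. The points
$w_n=x+\sum_{k\le n}b_k$ converge to some $w$, and $T_nw_n=x$. Hence $Tw=x$.
\end{proof}

\begin{corollary}\label{c:compact}
Every nonempty $\sigma$-compact nearly convex subset $D$ of $X$ is the domain of
a subdifferential.
\end{corollary}
\begin{proof}
There are nonempty polytopes $Q_1\subseteq Q_2\subseteq\dots\subseteq D$ whose
union $Q$ is dense in $D$. Set $g=\sum_k3^kd(\cdot,Q_k)\in\Gamma(X)$. At a point
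of $Q$, the function $g$ is touched from below by a partial sum, so it is
subdifferentiable there. Now let $x\in\dom g\smallsetminus Q$, and move $x$ at
unit speed towards its projection onto $Q_k$. The $k$th term decreases at rate
$3^k$, and by convexity the later terms do not increase. So every subgradient at
$x$ has norm at least $3^k-\sum_{l<k}3^l$, for every $k$. Hence
$\dom\partial g=Q$, and Theorem~\ref{t:squeeze} applies with $S=D$.
\end{proof}

\section{Firmly Nonexpansive Mappings}
\label{sec:firm}

In Theorem~\ref{t:pairs} and in both corollaries above, subdifferentials realize
everything that monotone operators can. We now show that this is not so in
general. Our construction uses a dyadic tree. Testing differences of convex
functions on dyadic martingales is a known technique; see Kalton, Konyagin and
Vesel\'y \cite{KKV}.

Let $n\ge2$ be even. We consider words $\sigma$ of length $|\sigma|\le n$ in the
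alphabet $\{-1,1\}$. Let $H_n$ be a Euclidean space with orthonormal basis
$(e_\sigma)_{|\sigma|<n}$. Set $s_\varnothing=a_\varnothing=0$ and, for
$|\sigma|<n$ and $\alpha=\pm1$,
\begin{equation}
a_{\sigma\alpha}=\alpha e_\sigma,\qquad s_{\sigma\alpha}=s_\sigma+\alpha e_\sigma.
\end{equation}
Then $\|s_\sigma\|^2=|\sigma|$, and $s_\sigma$ is the midpoint of its two
successors. Finally, let $u_\sigma=0$ if $|\sigma|$ is even, and
$u_\sigma=\tfrac12$ if $|\sigma|$ is odd.

\begin{lemma}\label{l:tree}
Let $r>0$ and $\varepsilon>0$. Then there is a maximally monotone operator $A$
on $H_n\times\RR$, with full domain and $0\in A0$, such that the following hold.
\begin{enumerate}
\item\label{l:ti}
The set $W=A^{-1}\big(H_n\times[-\tfrac12,\tfrac12]\big)$ is closed, and
$(rs_\sigma,t)\in W$ implies $t=\varepsilon ru_\sigma$.
\item\label{l:tii}
For every $x\in H_n$, there are $t\in\RR$ and $v\in H_n$ with
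$|t|\le\varepsilon\|x\|$, $\|v\|\le\varepsilon$ and $(v,0)\in A(x,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $\scal{s_\sigma-s_\tau}{a_\sigma}$ is $0$ if $\tau$ begins with
$\sigma$, and it is $1$ or $2$ otherwise. Two distinct words cannot each begin
with the other. Hence $\scal{s_\sigma-s_\tau}{a_\sigma-a_\tau}\ge1$ whenever
$\sigma\ne\tau$. Since $|u_\sigma-u_\tau|\le\frac12$, the pairs
\begin{equation}\label{e:data}
\big((rs_\sigma,\varepsilon ru_\sigma),(\varepsilon a_\sigma,w)\big),
\qquad|\sigma|\le n,\quad|w|\le1,
\end{equation}
form a monotone set. By Fact~\ref{f:hilbert}\ref{f:ext}, this set extends to a
maximally monotone operator $A$ with full domain and
$\ran A\subseteq\BB_\varepsilon\times[-1,1]$.

\ref{l:ti}: The set $W$ is closed because $\gr A$ is closed and $\ran A$ is
bounded. If $(v,w)\in A(rs_\sigma,t)$ and $|w|\le\frac12$, then comparison with
\eqref{e:data} gives $(t-\varepsilon ru_\sigma)(w\pm1)\ge0$ for both signs.
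Hence $t=\varepsilon ru_\sigma$.

\ref{l:tii}: Comparison with \eqref{e:data} for $\sigma=\varnothing$ shows that
\begin{equation}\label{e:root}
(v,w)\in A(x,t)\quad\Rightarrow\quad|t|\le tw+\varepsilon\|x\|.
\end{equation}
Consider the two sets $\menge{t\in\RR}{(\exists(v,w)\in A(x,t))\ \pm w\ge0}$.
They are closed, they cover $\RR$, and both are nonempty by \eqref{e:root}. So
they share a point $t$. As $A(x,t)$ is convex, it contains some $(v,0)$, and
\eqref{e:root} gives $|t|\le\varepsilon\|x\|$.
\end{proof}

The principal result of this section reads as follows.

\begin{theorem}[ranges that no subdifferential has]\label{t:main}
Let $X$ be an infinite-dimensional Hilbert space. Then there is a firmly
nonexpansive mapping $T\colon X\to X$ such that $\ran T$ contains a dense linear
subspace, but is not a countable union of sets of the form $\dom\partial f$ with
$f\in\Gamma(X)$. In particular, $\ran T$ is nearly convex, and it is not the
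domain or the range of any subdifferential.
\end{theorem}
\begin{proof}
For $i\ge1$, let $A_i$ and $W_i$ be given by Lemma~\ref{l:tree} with
\[
n_i=16^i,\qquad r_i=8^{-i},\qquad\varepsilon_i=2^{-i}.
\]
We may write $X=H\times\ell^2$, where $H=H'\oplus\bigoplus_{i\ge1}H_{n_i}$ and
$H'$ is a Hilbert space. Let $A$ be the direct sum of the zero operator on $H'$
and the operators $A_i$, where $A_i$ acts on the coordinates
$(x_i,y_i)\in H_{n_i}\times\RR$. Each $J_{A_i}$ is nonexpansive and fixes $0$.
Hence $\Id+A$ is surjective, and $A$ is maximally monotone. Set $T=J_A$ and
$D=\ran T=\dom A$.

The set $D$ contains the dense subspace of vectors with finitely many nonzero
blocks. By Lemma~\ref{l:tree}\ref{l:tii}, the projection of $D$ onto $H$ is all
of $H$. Since the values of $A$ are square summable,
\begin{equation}\label{e:eventually}
(x,y)\in D\quad\Rightarrow\quad(x_i,y_i)\in W_i\text{ for all large }i.
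\end{equation}

Suppose to the contrary that $D=\bigcup_j\dom\partial f_j$. The projections onto
$H$ of the weakly compact sets $\menge{z\in\BB_m}{f_j(z)\le m}$, where $j$ and
$m$ are integers, are closed and cover $H$. By Baire's theorem, one of them
contains a nonempty open ball $O$. Let $f$ be the corresponding function $f_j$,
and set
\[
k(x,p)=\min_{y\in\ell^2}\big(f(x,y)+\tfrac12\|y-p\|^2\big),
\qquad(x,p)\in O\times\ell^2.
\]
Denote the unique minimizer by $y(x,p)$. The function $k$ is convex,
real-valued and locally bounded above, so it is locally Lipschitz. Each
$k(x,\cdot)$ is a Moreau envelope, with the $1$-Lipschitz gradient
\begin{equation}\label{e:grad}
\nabla_pk(x,p)=p-y(x,p).
\end{equation}
Thus the difference quotients of $k$ along the $i$th unit vector $\delta_i$ of
$\ell^2$ converge uniformly. It follows that each coordinate $y_i(\cdot,\cdot)$
is continuous.

If $\xi$ is a subgradient of $k(\cdot,p)$ at $x$, then $(x,y(x,p))$ minimizes
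\[
(x',y')\mapsto f(x',y')+\tfrac12\|y'-p\|^2-\scal{x'}{\xi}
\]
on $O\times\ell^2$, and hence on $X$. Therefore
$(x,y(x,p))\in\dom\partial f\subseteq D$. By \eqref{e:eventually}, the
relatively closed sets
\[
\Omega_N=\menge{(x,p)\in O\times\ell^2}{(\forall i\ge N)\ (x_i,y_i(x,p))\in W_i}
\]
cover $O\times\ell^2$. A second application of Baire's theorem gives $N$, $L$
and a set $\BB(\bar x;\lambda)\times\BB(\bar p;\lambda)\subseteq\Omega_N$, with
$\lambda>0$, on which $k$ is $L$-Lipschitz.

Let $i\ge N$ be so large that $\|\bar x_i\|+r_i\sqrt{n_i}\le\lambda$. For
$|\sigma|\le n_i$, let $x^\sigma\in\BB(\bar x;\lambda)$ be obtained from
$\bar x$ by replacing its $i$th block with $r_is_\sigma$. By
Lemma~\ref{l:tree}\ref{l:ti},
\[
y_i(x^\sigma,\bar p+t\delta_i)=\varepsilon_ir_iu_\sigma
\qquad(0\le t\le\lambda).
\]
Set $h_0(\sigma)=k(x^\sigma,\bar p)$ and
$h_1(\sigma)=k(x^\sigma,\bar p+\lambda\delta_i)$. Integration of \eqref{e:grad}
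yields
\begin{equation}\label{e:diff}
h_1(\sigma)-h_0(\sigma)
=\lambda\bar p_i+\tfrac12\lambda^2-\lambda\varepsilon_ir_iu_\sigma.
\end{equation}
For a function $h$ on words, let $\Delta h(\sigma)$ be the mean of $h$ over the
two successors of $\sigma$, minus $h(\sigma)$. Convexity of $k$ gives
$\Delta h_0\ge0$ and $\Delta h_1\ge0$. When $|\sigma|$ is even, we have
$\Delta u(\sigma)=\frac12$, and \eqref{e:diff} improves the first inequality to
$\Delta h_0(\sigma)\ge\lambda\varepsilon_ir_i/2$. Averaging over each level of
the tree and summing over the levels, we obtain
\[
\frac{n_i}{2}\cdot\frac{\lambda\varepsilon_ir_i}{2}
\le2^{-n_i}\sum_{|\sigma|=n_i}\big(h_0(\sigma)-h_0(\varnothing)\big)
\le Lr_i\sqrt{n_i}.
\]
Thus $2^i=\varepsilon_i\sqrt{n_i}\le4L/\lambda$ for all large $i$, which is
absurd.
\end{proof}

\begin{corollary}\label{c:dim}
For a Hilbert space $X$, the following are equivalent.
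\begin{enumerate}
\item $X$ is finite-dimensional.
\item The range of every maximally monotone operator on $X$ is the range of a
subdifferential.
\item The range of every firmly nonexpansive mapping on $X$ is the range of a
proximal mapping.
\end{enumerate}
\end{corollary}
\begin{proof}
Recall that $\ran J_A=\dom A=\ran A^{-1}$, and combine
Corollary~\ref{c:pairs} with Theorem~\ref{t:main}.
\end{proof}

Our last example shows how badly near convexity can fail in infinite dimensions,
even for subdifferentials.

\begin{example}\label{ex:indep}
There is a proximal mapping on $\ell^2$ whose range is dense and linearly
independent.
\end{example}
\begin{proof}
Let $(z_i,\rho_i)_{i\ge1}$ list, each infinitely often, all pairs consisting of
a point of a fixed countable dense set and a strictly positive rational number.
Set
\[
\beta_i(x)=c_i\max\big\{0,\rho_i^2-\|x-z_i\|^2\big\}^2,
\]
where $c_i>0$ is so small that $\beta_i\le3^{-i}$ and that $\beta_i$ and
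$\nabla\beta_i$ are $3^{-i}$-Lipschitz. Then
$x\mapsto\frac12 3^{-i}\|x\|^2+|x_i-\beta_i(x)|$ is a maximum of two convex
functions. Hence
\[
f(x)=\tfrac14\|x\|^2+\sum_{i\ge1}|x_i-\beta_i(x)|
\]
defines a function in $\Gamma(\ell^2)$. It is finite on finitely supported
sequences, so $\ran J_{\partial f}=\dom\partial f$ is dense.

Let $v\in\partial f(x)$, and suppose that $x_i\ne\beta_i(x)$. Move the $i$th
coordinate towards $\beta_i(x)$. Since $\sum_l3^{-l}=\frac12$, the subgradient
inequality gives $|v_i|\ge(1-|x_i|)/2$. This can happen for only finitely many
$i$. Therefore $x_i=\beta_i(x)$ for all large $i$.

Now let $x^1,\dots,x^p$ be distinct points of $\dom\partial f$ with
$\sum_j\lambda_jx^j=0$. Then $\sum_j\lambda_j\beta_i(x^j)=0$ for all large $i$.
For each $j$, there are arbitrarily large $i$ such that $\beta_i$ is nonzero at
$x^j$ and vanishes at the other points. Hence every $\lambda_j$ is zero.
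\end{proof}

\begin{remark}
The set $\ell^2\smallsetminus\{0\}$ is an $F_\sigma$ set, and it is nearly
convex because it contains a dense affine subspace. By Fact~\ref{f:rock}, it is
not the domain of a maximally monotone operator. Since it contains the dense
domain of Example~\ref{ex:indep}, the convex hull in Theorem~\ref{t:squeeze}
cannot be replaced by the closure. By Theorem~\ref{t:main}, $\sigma$-compactness
cannot be omitted from Corollary~\ref{c:compact}, even for sets known to be
domains of maximally monotone operators.
\end{remark}

\begin{remark}
We have not obtained an intrinsic description of all domains in
infinite-dimensional Hilbert space. We also do not know whether a domain that is
convex, or one that is $\sigma$-compact, must be the domain of a subdifferential.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BC} H.H.\ Bauschke and P.L.\ Combettes,
\emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces},
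second edition, Springer, 2017.

\bibitem{BMW} H.H.\ Bauschke, S.M.\ Moffat, and X.\ Wang,
Near equality, near convexity, sums of maximally monotone operators, and
averages of firmly nonexpansive mappings,
\emph{Math.\ Program.} 139 (2013), 55--70; arXiv:1105.0029.

\bibitem{Cep} M.\ Cepedello Boiso,
Approximation of Lipschitz functions by $\Delta$-convex functions in Banach
spaces, \emph{Israel J.\ Math.} 106 (1998), 269--284.

\bibitem{DF} H.\ Debrunner and P.\ Flor,
Ein Erweiterungssatz f\"ur monotone Mengen,
\emph{Arch.\ Math.} 15 (1964), 445--447.

\bibitem{KKV} N.\ Kalton, S.V.\ Konyagin, and L.\ Vesel\'y,
Delta-semidefinite and delta-convex quadratic forms in Banach spaces,
\emph{Positivity} 12 (2008), 221--240.

\bibitem{Minty61} G.J.\ Minty,
On the maximal domain of a ``monotone'' function,
\emph{Michigan Math.\ J.} 8 (1961), 135--137.

\bibitem{MMW} S.M.\ Moffat, W.M.\ Moursi, and X.\ Wang,
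Nearly convex sets: fine properties and domains or ranges of subdifferentials of
convex functions, \emph{J.\ Convex Anal.} 23 (2016), 193--223; arXiv:1507.07145.

\bibitem{Rock69} R.T.\ Rockafellar,
Local boundedness of nonlinear, monotone operators,
\emph{Michigan Math.\ J.} 16 (1969), 397--407.

\bibitem{Rock70} R.T.\ Rockafellar,
\emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Rock70b} R.T.\ Rockafellar,
On the maximal monotonicity of subdifferential mappings,
\emph{Pacific J.\ Math.} 33 (1970), 209--216.

\bibitem{Rock70v} R.T.\ Rockafellar,
On the virtual convexity of the domain and range of a nonlinear maximal monotone
operator, \emph{Math.\ Ann.} 185 (1970), 81--90.

\bibitem{Troy} S.L.\ Troyanski,
On locally uniformly convex and differentiable norms in certain non-separable
Banach spaces, \emph{Studia Math.} 37 (1971), 173--180.

\end{thebibliography}

\end{document}
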